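\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\one}{\mathbf 1}
\newcommand{\med}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title{\textbf{Optimal symmetrization for fractional Neumann problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rearrangements of solutions to $(-\Delta)^\sigma u=f$, $0<\sigma<1$, with Neumann boundary conditions, and to the perturbations of this equation by nonnegative jump kernels. The signed rearrangement of $u$ is shown to be a subsolution, in integrated form, of a one-dimensional Neumann problem built on the isoperimetric profile of the domain. This yields a pointwise estimate, which is the nonlocal form of the theorem of Maderna and Salsa, and a mass concentration comparison whose odd part already contains the theorem of Volzone. Conversely, for the profiles of convex domains, every monotone subsolution is a limit of rescaled rearranged solutions, so that no better estimate holds in this class of equations. For $\sigma\ge1/2$, the pointwise estimate on a given Lipschitz domain is equivalent to the isoperimetric inequality. Variable zero order coefficients and parabolic problems are also treated.
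\end{abstract}

\section{Introduction}

This paper is concerned with symmetrization for the nonlocal problem
\begin{equation}\label{P0}
\begin{cases}
(-\Delta)^\sigma u=f&\text{in }\Omega,\\
\partial u/\partial\nu=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\sigma\in(0,1)$, the open set $\Omega\subset\R^N$, $N\ge2$, has finite measure $V$, the datum $f$ has zero mean, and the operator is the spectral power of the Neumann Laplacian. We look for the best estimates of $u$ that depend only on the distribution of $f$ and on the isoperimetric properties of $\Omega$.

We start from the local case. Suppose that $\Omega$ is a bounded Lipschitz domain, and let $Q$ be the best constant in the relative isoperimetric inequality
\[
\min\{|E|,V-|E|\}^{1-1/N}\le Q\,P_\Omega(E),\qquad E\subset\Omega.
\]
Put $\gamma=(N\omega_N^{1/N}Q)^{-2}$, where $\omega_N$ is the measure of the unit ball, and let $B$ be the centered ball of measure $V/2$. Denote by $u_1,u_2$ the positive and negative parts of $u-\med(u)$, where $\med(u)$ is the median, and by $f_1,f_2$ those of $f$. For $\sigma=1$, Maderna and Salsa \cite{MS} proved that the Schwarz rearrangements satisfy
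\begin{equation}\label{MS}
u_i^\#\le(-\gamma\Delta_D)^{-1}f_i^\#\quad\text{in }B,\qquad i=1,2,
\end{equation}
where $\Delta_D$ is the Dirichlet Laplacian of $B$. For $\sigma<1$ and smooth $\Omega$, Volzone \cite[Theorem 4.1]{V} obtained the mass concentration comparison
\begin{equation}\label{Vol}
u_1^\#+u_2^\#\prec v_D:=(-\gamma\Delta_D)^{-\sigma}(f_1^\#+f_2^\#),
\end{equation}
together with its analogue for the harmonic extensions at every height. To our knowledge this is still the best result for \eqref{P0}. In contrast with \eqref{MS}, it is not pointwise, and it concerns only the sum of the two parts. Separate estimates are given in \cite{V} under the assumption that the median of the extension does not depend on the height.

More is known for Dirichlet conditions. After the extension approach of \cite{dBV}, Ferone and Volzone \cite{FV} gave a direct proof of the concentration comparison for the restricted fractional Laplacian. They also showed that the pointwise comparison with the symmetrized solution fails; see also \cite{EW}. General kernels and zero order terms are treated in \cite{FPV}. Tang and Wang \cite{TW} recently used capacities to find the best constant in the weak $L^1$ estimate for Riesz potentials in $\R^N$. For local equations, we mention \cite{La} on Neumann problems, \cite{BL} on data with zero mean and \cite{GP} on comparison through the isoperimetric profile.

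We do not split $u$ at its median. Given a function $I$ such that $P_\Omega(E)\ge I(|E|)$, we compare the signed decreasing rearrangement $u\dn$ with the \emph{Neumann} operator $A=-\frac d{ds}I^2\frac d{ds}$ on $(0,V)$. The basic inequality is, in a weak sense,
\begin{equation}\label{basic}
\int_0^sA^\sigma u\dn\le\int_0^sf\dn,\qquad0<s<V.
\end{equation}
It remains true when a nonnegative jump kernel $k$ is added to the operator, which is the nonlocal counterpart of the ellipticity condition $(a_{ij})\ge\mathrm{Id}$ in \cite{MS}. Inequality \eqref{basic} is a Neumann version of an intermediate step in \cite{FV}, and we borrow from that paper a convexity argument on the flat parts of $u\dn$. In place of the Riesz rearrangement inequality, which is not available in $\Omega$, we use a heat semigroup comparison in the tradition of \cite{Ba,Be,Br}. Estimating level sets by capacities goes back to Maz'ya \cite{Ma}, and optimization over data with a prescribed rearrangement was studied for local equations in \cite{ALT}.

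\medskip
\noindent{\sc Organization of the paper and main results.} Sections \ref{S2} and \ref{S3} contain the preliminaries. In Section \ref{S4} we prove \eqref{basic} and the pointwise estimate
\begin{equation}\label{pwintro}
u\dn(s)-u\dn(t)\le\frac1{C_{s,t}}\int_0^Vf\dn\psi_{s,t},\qquad0<s<t<V,
\end{equation}
where $C_{s,t}$ and $\psi_{s,t}$ are the capacity and the potential, relative to $A^\sigma$, of the condenser with plates $(0,s)$ and $(t,V)$. We then show that $u$, normalized to have zero mean, is less concentrated than $A^{-\sigma}f\dn$. This contains \eqref{Vol}. We also obtain separate estimates for $u_1$ and $u_2$, with no assumption on the median. The operator governing them is the average $\frac12[(-\gamma\Delta_D)^\sigma+(-\gamma\Delta_N)^\sigma]$ of the Dirichlet and Neumann powers on $B$.

Section \ref{S5} is devoted to optimality. On every bounded Lipschitz domain, for $\sigma\ge1/2$ and $k=0$, estimate \eqref{pwintro} is equivalent to the isoperimetric inequality. For every $\sigma$, and for the profiles of convex domains or the one given by $Q$, inequality \eqref{basic} describes exactly the closure of the set of rescaled rearranged solutions, as the domain and the kernel vary. In particular \eqref{pwintro} is the best bound for each $f\dn\in L^2$ and each $s,t$. The concentration estimates are sharp already for $k=0$, and they show that $u_i^\#\prec(-\gamma\Delta_D)^{-\sigma}f_i^\#$ is false for every $\sigma\in(0,1)$. The exact description, however, fails if only $k=0$ is allowed, and in that smaller class we do not determine the best pointwise bound for each individual datum. Section \ref{S6} deals with variable zero order coefficients, a problem raised in \cite{V}, and Section \ref{S7} with parabolic equations.

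\section{On rearrangements and related properties}\label{S2}

The facts in this section can be found in \cite[Chapter 2]{BS}. For an integrable function $f$ on $\Omega$ or on $(0,V)$ we set
\[
\mu_f(\ell)=|\{f>\ell\}|,\qquad f\dn(s)=\inf\{\ell\in\R:\mu_f(\ell)\le s\},\qquad f\up=-(-f)\dn,
\]
and we write $\bar f$ for its mean. The median is $\med(f)=f\dn(V/2)$. If $f\ge0$, its Schwarz rearrangement is $f^\#(x)=f\dn(\omega_N|x|^N)$. The map $f\mapsto f\dn$ is a contraction in $L^p$, and we have the Hardy--Littlewood inequalities
\begin{equation}\label{HL}
\int_0^Vf\up g\dn\le\int fg\le\int_0^Vf\dn g\dn,\qquad\int_0^sf\dn=\max_{|E|=s}\int_Ef.
\end{equation}
We shall also use that monotone functions converging in $L^1$ converge at every continuity point of the limit.

\subsection{Mass concentration}

For nonnegative radial functions on $B$, the relation $f\prec g$ means that $\int_{B_r}f\le\int_{B_r}g$ for all centered balls $B_r\subset B$. We need a signed version.

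\begin{definition}
For $f\in L^1(\Omega)$ and $g\in L^1(0,V)$ we write $f\preceq g$ if $\int_0^sf\dn\le\int_0^sg$ for all $s\in(0,V]$, with equality for $s=V$.
\end{definition}

If $f\preceq g$, then $\int\Theta(f)\le\int\Theta(g)$ for every convex $\Theta$. If moreover $f,g\in L^2$, then
\begin{equation}\label{hardy}
\int_0^Vf\dn\Psi\le\int_0^Vg\Psi\qquad\text{for all nonincreasing }\Psi\in L^2(0,V).
\end{equation}

\section{Functional background}\label{S3}

Write $\underline s=\min\{s,V-s\}$. A \emph{profile} is a continuous function $I$ on $[0,V]$ such that $I(0)=0$, $I(s)=I(V-s)$ and $I(s)\ge c_0\underline s$ for some $c_0>0$. Our only assumption on the open set $\Omega$ is that, for some profile $I$,
\begin{equation}\label{H}
P_\Omega(E)\ge I(|E|)\qquad\text{for all measurable }E\subset\Omega.
\end{equation}
A bounded Lipschitz domain satisfies \eqref{H} with $I_Q(s)=Q^{-1}\underline s^{\,1-1/N}$. The best choice, when it is a profile, is $I_\Omega(s)=\inf\{P_\Omega(E):|E|=s\}$.

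Let $L$ be the Neumann Laplacian, associated with the form $\int_\Omega|\nabla u|^2$ on $H^1(\Omega)$. Let $A$ be the operator in $L^2(0,V)$ associated with the form $\int_0^VI^2(w')^2$ on $\{w\in L^2\cap H^1_{loc}:Iw'\in L^2\}$. Hardy's inequality on each half of $(0,V)$ gives
\begin{equation}\label{gap}
A\ge\lambda_0:=c_0^2/4\qquad\text{on functions with zero mean.}
\end{equation}
For $T=L$ or $T=A$, the spectral theorem gives
\begin{equation}\label{sub}
\langle T^{\sigma/2}u,T^{\sigma/2}\varphi\rangle=\int_0^\infty\langle u-e^{-\tau T}u,\varphi\rangle\,d\varrho(\tau),\qquad d\varrho=\frac{\sigma}{\Gamma(1-\sigma)}\frac{d\tau}{\tau^{1+\sigma}},
\end{equation}
and $u\in\Dom(T^{\sigma/2})$ if and only if the integral is finite for $\varphi=u$. We denote this form by $\E_\Omega$ when $T=L$ and by $\E$ when $T=A$, and we put $\Hs=\Dom(A^{\sigma/2})$.

Both semigroups are symmetric, Markovian and preserve constants. Hence
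\[
\langle u-e^{-\tau T}u,\varphi\rangle=\frac12\iint(u(x)-u(y))(\varphi(x)-\varphi(y))\,p_\tau(dx,dy)
\]
with a nonnegative symmetric measure $p_\tau$. It follows that Lipschitz maps operate on the form domains, that the truncations of a function converge to it in the form norm, and that
\begin{equation}\label{mono}
\E(w,\Psi)\ge0\qquad\text{if }w,\Psi\in\Hs\text{ are both nonincreasing.}
\end{equation}
We recall that $\Dom(T^{\sigma/2})$ is the interpolation space between $L^2$ and $\Dom(T^{1/2})$. We also recall the Heinz--Kato inequality \cite{Ka,LM}: if $T_1,T_2\ge0$ are self-adjoint and $R$ is a contraction between the underlying Hilbert spaces such that $\|T_2^{1/2}Rw\|\le\|T_1^{1/2}w\|$ on $\Dom(T_1^{1/2})$, then $\|T_2^{\sigma/2}Rw\|\le\|T_1^{\sigma/2}w\|$ on $\Dom(T_1^{\sigma/2})$.

Let $k\ge0$ be a measurable symmetric function on $\Omega\times\Omega$. We consider the equation
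\begin{equation}\label{P}
L^\sigma u+Ku=f,\qquad Ku(x)=\int_\Omega k(x,y)(u(x)-u(y))\,dy,
\end{equation}
which is \eqref{P0} when $k=0$. Set
\[
\E_k(u,\varphi)=\E_\Omega(u,\varphi)+\frac12\iint k(x,y)(u(x)-u(y))(\varphi(x)-\varphi(y))\,dx\,dy.
\]

\begin{definition}
Let $f\in L^1(\Omega)$ have zero mean. A function $u\in L^2(\Omega)$ with $\E_k(u,u)<\infty$ is a \emph{weak solution} to \eqref{P} if $\E_k(u,\varphi)=\int_\Omega f\varphi$ for all bounded $\varphi$ with $\E_k(\varphi,\varphi)<\infty$.
\end{definition}

Proposition \ref{heat} below implies that \eqref{gap} holds for $L$ too. Thus, for $f\in L^2$, a weak solution exists and is unique up to a constant.

\subsection{The one-dimensional problem}

\begin{lemma}\label{res}
Let $h>0$, let $g\in L^2(0,V)$ and put $Z=(1+hA)^{-1}g$. Then $\bar Z=\bar g$ and
\begin{equation}\label{ode}
-hI^2Z'=D,\qquad D(s):=\int_0^s(g-Z).
\end{equation}
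If $g$ is nonincreasing, then $D\ge0$ and $Z$ is nonincreasing. Moreover $e^{-\tau A}$ and $(\lambda+A^\sigma)^{-1}$, $\lambda>0$, preserve the class of nonincreasing functions. If $g\ne0$ is nonincreasing with zero mean, the solution $A^{-\sigma}g$ with zero mean is strictly decreasing.
\end{lemma}

\begin{proof}
Testing the equation with $1$ gives $D(V)=0$. Testing it with functions whose derivative has compact support gives \eqref{ode}. If $g$ is nonincreasing, then $D''\le D/(hI^2)$ in the sense of distributions. On a component of $\{D<0\}$ the function $D$ would be concave and vanish at the endpoints, which is impossible. So $D\ge0$. By the strong maximum principle, either $D>0$ in $(0,V)$, or $D\equiv0$ and $g$ is constant.

The remaining assertions follow because $e^{-\tau A}=\lim(1+\tau A/n)^{-n}$, because $(\lambda+A^\sigma)^{-1}$ is an integral of $e^{-\tau A}$ against a positive measure (Bochner subordination), and because $A^{-\sigma}g=\frac{\sin\pi\sigma}\pi\int_0^\infty\lambda^{-\sigma}(\lambda+A)^{-1}g\,d\lambda$.
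\end{proof}

For $0<s<t<V$, define
\[
C_{s,t}=\min\{\E(w,w):w\in\Hs,\ w=1\text{ on }(0,s),\ w=0\text{ on }(t,V)\}>0,
\]
and let $\psi_{s,t}$ be the minimizer. For $0<a<V$, let $\Hs_a=\{w\in\Hs:w=0\text{ on }(a,V)\}$, and let $\G_ag\in\Hs_a$ be the solution of $\E(\G_ag,\varphi)=\int g\varphi$ for all $\varphi\in\Hs_a$. These objects exist and are unique by \eqref{gap}.

\begin{lemma}\label{pot}
Let $g\in L^2(0,V)$ be nonnegative and nonincreasing.
\begin{enumerate}
\item[(i)] If $c\not\equiv0$ is bounded, nonnegative and nondecreasing, then $(A^\sigma+c)^{-1}g$ is nonnegative and nonincreasing. The same is true of $\G_ag$.
\item[(ii)] The function $\psi_{s,t}$ is nonincreasing, and every nonincreasing $w\in\Hs$ satisfies
\begin{equation}\label{cap}
\E(w,\psi_{s,t})\ge C_{s,t}\,\big(w(s-)-w(t+)\big),
\end{equation}
with equality if $w$ is constant on $(0,s)$ and on $(t,V)$.
\item[(iii)] The map $(s,t)\mapsto\psi_{s,t}\in\Hs$ is continuous, and $\G_ag\to\G_{V/2}g$ in $\Hs$ as $a\uparrow V/2$.
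\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le c\le M$ be any measurable function with $c\not\equiv0$. The solution of $A^\sigma z+cz=g$ is the fixed point of
\begin{equation}\label{iter}
z\longmapsto(M+A^\sigma)^{-1}\big(g+(M-c)z\big).
\end{equation}
This map is a strict contraction in $L^2$. Indeed, let $b=1-c/M$ and $\kappa=M/(M+\lambda_0^\sigma)<1$. By \eqref{gap},
\[
\|M(M+A^\sigma)^{-1}(bz)\|^2\le\kappa^2\|z\|^2+\frac{1-\kappa^2}V\Big(\int bz\Big)^2\le\Big(\kappa^2+(1-\kappa^2)\frac{\|b\|^2}V\Big)\|z\|^2,
\]
and $\|b\|^2<V$.

(i) By Lemma \ref{res}, the map \eqref{iter} preserves the nonnegative nonincreasing functions. Taking $c=M\one_{(a,V)}$ and letting $M\to\infty$, the fixed points converge to $\G_ag$ by the usual penalization argument.

(ii) Let $z_M$ minimize $\E(z,z)+M\int_0^s(1-z)^2+M\int_t^Vz^2$. It is the fixed point of a map of the form \eqref{iter}, namely
\[
z\longmapsto M(M+A^\sigma)^{-1}\big(\one_{(0,s)}+\one_{(s,t)}z\big),
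\]
which preserves the nonincreasing functions with values in $[0,1]$. As $M\to\infty$ we have $z_M\to\psi_{s,t}$, so $\psi_{s,t}$ is nonincreasing. The case of equality in \eqref{cap} is the Euler--Lagrange equation. In general, $w$ is the sum of its truncation at the levels $w(t+)$ and $w(s-)$ and of a nonincreasing function, to which \eqref{mono} applies.

(iii) Let $\eta_j$ be diffeomorphisms of $(0,V)$, equal to the identity outside a fixed compact set and tending to it in $C^1$. The operators $w\mapsto w\circ\eta_j$ are uniformly bounded and converge strongly to the identity in $L^2$ and in $\Dom(A^{1/2})$. By interpolation the same holds in $\Hs$.

If $(s_j,t_j)\to(s,t)$, we choose $\eta_j(s_j)=s$ and $\eta_j(t_j)=t$, and obtain $\limsup C_{s_j,t_j}\le C_{s,t}$. Every weak limit point of $\psi_{s_j,t_j}$ is admissible for $C_{s,t}$. Hence it equals $\psi_{s,t}$ and the convergence is strong. Choosing instead $\eta_j(a_j)=V/2$ with $a_j\uparrow V/2$, we see that $\bigcup_{a<V/2}\Hs_a$ is dense in $\Hs_{V/2}$. This gives the last assertion, since $\G_ag$ is the $\E$-orthogonal projection of $\G_{V/2}g$ on $\Hs_a$.
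\end{proof}

We now give a meaning to the left-hand side of \eqref{basic}. The \emph{flux} of a nonincreasing function $w\in L^2(0,V)$ is
\[
\Phi_w(s)=\int_0^\infty\Big(\int_0^s(w-e^{-\tau A}w)\Big)\,d\varrho(\tau)\in[0,\infty],\qquad0\le s\le V.
\]
It equals $\int_0^sA^\sigma w$ when $w\in\Dom(A^\sigma)$. The inner integral is nonnegative and continuous in $s$, and it vanishes for $s=0$ and $s=V$. It is convex on every interval where $w$ is constant, because $e^{-\tau A}w$ is nonincreasing. Therefore $\Phi_w$ is lower semicontinuous, and it is convex on the closure of each such interval. By \eqref{sub} and Tonelli's theorem,
\begin{equation}\label{flux}
\E(w,\Psi)=\int_{(0,V)}\Phi_w\,|d\Psi|\qquad\text{for all nonincreasing }w,\Psi\in\Hs.
\end{equation}
Let $\mathcal T$ be the class of nondecreasing functions $\vartheta\in C^1(\R)$ such that $\vartheta'$ has compact support and $\vartheta(-\infty)=0$.

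\begin{lemma}\label{plateau}
Let $w\in\Hs$ be nonincreasing. Let $F$ be continuous on $[0,V]$ and concave on every interval where $w$ is constant. If
\[
\E(w,\vartheta(w))\le\int_\R\vartheta'(\ell)F(\mu_w(\ell))\,d\ell\qquad\text{for all }\vartheta\in\mathcal T,
\]
then $\Phi_w\le F$ in $(0,V)$.
\end{lemma}

\begin{proof}
Since $\vartheta(w)=\int\vartheta'(\ell)\one_{\{w>\ell\}}\,d\ell$, the left-hand side equals $\int\vartheta'(\ell)\Phi_w(\mu_w(\ell))\,d\ell$. Hence $\Phi_w\le F$ at $\mu_w(\ell)$ for almost every $\ell$. By lower semicontinuity, the inequality holds at $\mu_w(\ell)$ and at $\mu_w(\ell-)$ for every $\ell$. Any $s\in(0,V)$ lies between these two points for $\ell=w(s)$. On the interval that they span, $w$ is constant and $\Phi_w-F$ is convex.
\end{proof}

\section{The main result}\label{S4}

Throughout this section we assume \eqref{H}. We first compare the heat semigroups. Results of this type are classical \cite{Ba,Be,Br}, and we include a proof of the form that we need.

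\begin{proposition}\label{heat}
For all $u\in L^2(\Omega)$ and $\tau>0$ we have $e^{-\tau L}u\preceq e^{-\tau A}u\dn$.
\end{proposition}

\begin{proof}
By iteration and Lemma \ref{res}, it suffices to prove the following: if $f\preceq g$, with $f,g\in L^2$ and $g$ nonincreasing, then $z=(1+hL)^{-1}f\preceq Z=(1+hA)^{-1}g$. Let $U,W,G$ be the primitives of $z\dn,Z,g$ that vanish at $0$. They also agree at $V$.

Fix $0<a<b<V$ with $\delta=z\dn(a)-z\dn(b)>0$. The set $S=\{z\dn(b)<z<z\dn(a)\}$ has measure at most $b-a$, and $\mu_z(\ell)\in[a,b]$ for $z\dn(b)<\ell<z\dn(a)$. The coarea formula and \eqref{H} give
\[
\delta^2\min_{[a,b]}I^2\le\Big(\int_S|\nabla z|\Big)^2\le(b-a)\int_S|\nabla z|^2.
\]
Testing the equation with the truncation of $z$ at these two levels, we find
\[
h\int_S|\nabla z|^2=\int_{z\dn(b)}^{z\dn(a)}\int_{\{z>\ell\}}(f-z)\,dx\,d\ell\le\delta\max_{[a,b]}(G-U).
\]
Hence $z\dn$ is locally Lipschitz and $-hI^2U''\le(G-U)^+$ almost everywhere. By Lemma \ref{res}, $-hI^2W''=G-W\ge0$. On a component of $\{U>W\}$ we have $(G-U)^+\le G-W$. There $U-W$ is convex and vanishes at the endpoints, which is impossible.
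\end{proof}

\begin{theorem}\label{main}
Let $\sigma\in(0,1)$, let $f\in L^1(\Omega)$ have zero mean and let $u$ be a weak solution to \eqref{P}. Then $u\dn\in\Hs$ and
\begin{equation}\label{master}
\Phi_{u\dn}(s)\le\int_0^sf\dn,\qquad0<s<V.
\end{equation}
Moreover, for all $0<s<t<V$,
\begin{equation}\label{pw}
u\dn(s)-u\dn(t)\le\frac1{C_{s,t}}\int_0^Vf\dn\psi_{s,t}\le\frac{\|f\|_{L^1}}{2C_{s,t}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\vartheta$ be nondecreasing and Lipschitz. By \eqref{HL}, Proposition \ref{heat} and \eqref{hardy},
\begin{equation}\label{riesz}
\langle e^{-\tau L}u,\vartheta(u)\rangle\le\langle e^{-\tau A}u\dn,\vartheta(u\dn)\rangle,
\end{equation}
while $\langle u,\vartheta(u)\rangle=\langle u\dn,\vartheta(u\dn)\rangle$. We subtract and integrate against $\varrho$. The choice $\vartheta(\ell)=\ell$ shows that $u\dn\in\Hs$, and in general
\begin{equation}\label{PS}
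\E(u\dn,\vartheta(u\dn))\le\E_\Omega(u,\vartheta(u))\le\E_k(u,\vartheta(u)).
\end{equation}
Put $F(s)=\int_0^sf\dn$. For $\vartheta\in\mathcal T$, the last term of \eqref{PS} equals
\[
\int_\Omega f\vartheta(u)=\int_\R\vartheta'(\ell)\int_{\{u>\ell\}}f\,dx\,d\ell\le\int_\R\vartheta'(\ell)F(\mu_u(\ell))\,d\ell.
\]
Since $F$ is concave, Lemma \ref{plateau} gives \eqref{master}.

By \eqref{flux} and $F(0)=F(V)=0$, it follows that
\begin{equation}\label{weak}
\E(u\dn,\Psi)\le\int_0^Vf\dn\Psi\qquad\text{for all bounded nonincreasing }\Psi\in\Hs.
\end{equation}
We choose $\Psi=\psi_{s,t}$ and use \eqref{cap} to get the first inequality in \eqref{pw}. The second holds because $0\le\psi_{s,t}\le1$ and $\int f^+=\frac12\|f\|_{L^1}$.
\end{proof}

If $f\in L^2$, then \eqref{weak} extends to unbounded $\Psi$ by truncation.

\begin{remark}
For $\sigma=1$ one has $\psi_{s,t}'=-C_{s,t}/I^2$ on $(s,t)$, and the middle term in \eqref{pw} becomes $\int_s^tF/I^2$. With $I=I_Q$ and $t=V/2$, this gives exactly \eqref{MS}.
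\end{remark}

We turn to mass concentration. By \cite{ST}, the harmonic extension of $u$ is
\[
\widetilde u(\cdot,y)=\int_0^\infty e^{-\tau L}u\,d\theta_y(\tau),\qquad d\theta_y=\frac{y^{2\sigma}e^{-y^2/4\tau}}{4^\sigma\Gamma(\sigma)}\frac{d\tau}{\tau^{1+\sigma}},
\]
where $\theta_y$ is a probability measure and $\theta_0$ is the Dirac mass at $0$. For a function $v$ on $(0,V)$ we define $\widetilde v$ in the same way, with $A$ in place of $L$.

\begin{theorem}\label{conc}
In Theorem \ref{main}, normalize $\bar u=0$. Suppose that $A^\sigma v=f\dn$ has a weak solution $v\in\Hs$ with zero mean, as is the case when $f\in L^2$. Then $u\preceq v$, and more generally
\[
\widetilde u(\cdot,y)\preceq\widetilde v(\cdot,y)\qquad\text{for all }y\ge0.
\]
\end{theorem}

\begin{proof}
By \eqref{weak} and truncation, $\E(u\dn,\Psi)\le\E(v,\Psi)$ for all nonincreasing $\Psi\in\Hs$. If $\chi\in L^2$ is nonincreasing, Lemma \ref{res} allows the choice $\Psi=A^{-\sigma}(\chi-\bar\chi)$, which gives $\langle u\dn,\chi\rangle\le\langle v,\chi\rangle$. Take $\chi=e^{-\tau A}\one_{(0,s)}$. For $|E|=s$, Proposition \ref{heat} yields
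\[
\int_Ee^{-\tau L}u\le\langle u\dn,\chi\rangle\le\langle v,\chi\rangle=\int_0^se^{-\tau A}v.
\]
It remains to integrate against $\theta_y$. All the functions involved have zero mean.
\end{proof}

\subsection{Consequences}

Let $\Omega$ be a bounded Lipschitz domain, take $I=I_Q$, and suppose for simplicity that $f\in L^2$. We identify functions on $(0,V/2)$ with radial functions on $B$ through $s=\omega_N|x|^N$. Then
\[
\int_0^{V/2}I_Q^2(w')^2\,ds=\gamma\int_B|\nabla w|^2dx.
\]
The reflection $\check w(s)=w(V-s)$ commutes with $A$. On odd functions ($\check w=-w$) the operator $A$ acts as the radial part of $-\gamma\Delta_D$. On even functions it acts as the radial part of $-\gamma\Delta_N$, where $\Delta_N$ is the Neumann Laplacian of $B$.

\medskip
\noindent{\sl 1. The estimate \eqref{Vol} and its improvement.} For almost every $s<V/2$ we have $u_1\dn(s)+u_2\dn(s)=u\dn(s)-u\dn(V-s)$. Adding the inequalities of Theorem \ref{conc} at the points $s$ and $V-s$, we obtain
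\[
u_1^\#+u_2^\#\prec v-\check v=(-\gamma\Delta_D)^{-\sigma}\big(f\dn-f\dn(V-\cdot)\big)\le v_D.
\]
The last step uses $f\dn-f\dn(V-\cdot)\le f_1\dn+f_2\dn$, and the two sides differ as soon as $\{f>0\}$ or $\{f<0\}$ has measure greater than $V/2$. The same argument applies to $\widetilde u(\cdot,y)$. Thus \cite[Theorem 4.1]{V} follows from the odd part of Theorem \ref{conc}.

The two inequalities say more than their sum. For instance, if $f$ and $-f$ have the same distribution, then $v$ is odd and equals $v_D/2$ on $(0,V/2)$. Hence
\[
\|u-\bar u\|_{L^p(\Omega)}\le2^{\frac1p-1}\|v_D\|_{L^p(B)},\qquad1\le p\le\infty,
\]
whereas \cite{V} gives $\|u-\med(u)\|_{L^p(\Omega)}\le\|v_D\|_{L^p(B)}$.

\medskip
\noindent{\sl 2. The nonlocal Maderna--Salsa theorem.} Consider the form sum
\[
\mathcal M=\tfrac12\big[(-\gamma\Delta_D)^\sigma+(-\gamma\Delta_N)^\sigma\big]\qquad\text{on }B.
\]
By the Heinz--Kato inequality, its form domain is that of $(-\Delta_D)^\sigma$. For $B_r\Subset B$, let $\operatorname{cap}(B_r)$ be the minimum of $\langle\mathcal M\psi,\psi\rangle$ over the functions equal to $1$ on $B_r$, and let $\psi_r$ be the minimizer.

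\begin{corollary}\label{MSnew}
For $i=1,2$ and $x\in B\setminus\{0\}$,
\[
u_i^\#(x)\le\frac1{\operatorname{cap}(B_{|x|})}\int_Bf_i^\#\,\psi_{|x|},\qquad\text{and}\qquad u_i^\#\prec\mathcal M^{-1}f_i^\#.
\]
\end{corollary}

\begin{proof}
Let $z$ vanish on $(V/2,V)$. Writing $z=\frac12(z-\check z)+\frac12(z+\check z)$, we see that $\E(z,z)=\langle\mathcal Mz,z\rangle$. Thus $\mathcal M^{-1}=\G_{V/2}$ on radial functions, and $\psi_{|x|}=\psi_{s,V/2}$ for $s=\omega_N|x|^N$. Since $f\dn\le f_1\dn$, the first inequality for $i=1$ is \eqref{pw} with $t=V/2$.

For the second, let $s\le V/2$ and $\Psi=\G_{V/2}\one_{(0,s)}$, which is nonnegative and nonincreasing. The function $u_1\dn$ belongs to $\Hs_{V/2}$, and $u\dn-u_1\dn$ is nonincreasing. By \eqref{mono} and \eqref{weak},
\[
\int_0^su_1\dn=\E(u_1\dn,\Psi)\le\E(u\dn,\Psi)\le\int_0^Vf_1\dn\Psi=\int_0^s\G_{V/2}f_1\dn.
\]
For $i=2$, apply the result to $-u$ and note that $u_2\le(-u-\med(-u))^+$.
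\end{proof}

\section{Optimality of the estimates}\label{S5}

We begin with a fixed domain and the unperturbed operator.

\begin{theorem}\label{iff}
Let $\Omega$ be a bounded Lipschitz domain, let $\sigma\in[1/2,1)$ and $k=0$, and let $I$ be any profile. Then \eqref{pw} holds for all $f\in L^2(\Omega)$ with zero mean and all $s<t$ if and only if \eqref{H} holds. In particular, the constant $Q$ cannot be lowered for any such domain.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{main}. Assume now that \eqref{pw} holds.

\emph{Step 1.} Let $\varphi\in\Dom(L^{\sigma/2})$ be equal to $1$ on a set $E_1$ of measure $s$ and to $0$ on a set $E_0$ of measure $V-t$, where $0<s<t<V$. We claim that
\begin{equation}\label{isocap}
C_{s,t}\le\E_\Omega(\varphi,\varphi).
\end{equation}
Let $u_M$ minimize $\E_\Omega(u,u)+M\int_{E_1}(1-u)^2+M\int_{E_0}u^2$. Then $0\le u_M\le1$ and
\[
L^\sigma u_M=f_M:=M(1-u_M)\one_{E_1}-Mu_M\one_{E_0}.
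\]
Testing with $u_M$ shows that the minimum value is $M\int_{E_1}(1-u_M)=\frac12\|f_M\|_{L^1}$. This value is at most $\E_\Omega(\varphi,\varphi)$. As $M\to\infty$ we have $u_M\to1$ in $L^2(E_1)$ and $u_M\to0$ in $L^2(E_0)$. Hence $u_M\dn(s')-u_M\dn(t')\to1$ for $s'<s$ and $t'>t$. Now \eqref{pw} gives $C_{s',t'}\le\E_\Omega(\varphi,\varphi)$, and \eqref{isocap} follows from Lemma \ref{pot}(iii).

\emph{Step 2.} Suppose that $P_\Omega(E)<I(|E|)$ for some $E$. Approximate $\one_E$ strictly in $BV(\Omega)$ by functions in $C_c^\infty(\R^N)$. Almost every level set of such a function is a smooth hypersurface that meets $\partial\Omega$ in an $H^{N-1}$-null set, where $H^{N-1}$ is the Hausdorff measure. By the coarea formula and the continuity of $I$, we find a smooth bounded open set $O\subset\R^N$ such that
\[
s:=|O\cap\Omega|\in(0,V),\qquad H^{N-1}(\partial O\cap\overline\Omega)<I(s).
\]
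Let $b$ be the signed distance from $\partial O$, negative in $O$. Put $p(r)=|\{b<r\}\cap\Omega|$ and $\pi=p\circ b$. The map $\pi:\Omega\to[0,V]$ is measure preserving. Near $0$ the function $p$ is strictly increasing, because $\Omega$ is connected. It is also Lipschitz there, with $p'(r)=H^{N-1}(\{b=r\}\cap\Omega)$ and $\limsup_{r\to0}p'(r)\le H^{N-1}(\partial O\cap\overline\Omega)$. Therefore there are $\beta<1$ and $\delta>0$ such that
\begin{equation}\label{loc}
\int_\Omega|\nabla(w\circ\pi)|^2\le\beta^2\int_0^VI^2(w')^2\qquad\text{whenever }w'=0\text{ outside }(s-\delta,s+\delta).
\end{equation}

\emph{Step 3.} Take $\chi\in C_c^\infty(s-\delta,s+\delta)$ with $0\le\chi\le1$ and $\chi=1$ near $s$. The map $Rw=(\chi w)\circ\pi$ is a contraction in $L^2$. For $\beta<\beta_1<1$, \eqref{loc} gives $\|L^{1/2}Rw\|\le\|(\beta_1^2A+C)^{1/2}w\|$ with some constant $C$. By the Heinz--Kato inequality,
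\[
\E_\Omega(Rw,Rw)\le\beta_1^{2\sigma}\E(w,w)+C^\sigma\|w\|^2.
\]
Apply \eqref{isocap} to $\varphi=R\psi_{s,t}+((1-\chi)\one_{(0,s)})\circ\pi$. The second term is a function in $H^1(\Omega)$ that does not depend on $t$. We get $C_{s,t}^{1/2}\le\beta_1^\sigma C_{s,t}^{1/2}+O(1)$, so $C_{s,t}$ stays bounded as $t\downarrow s$. Since $\psi_{s,t}\to\one_{(0,s)}$ in $L^2$, it follows that $\one_{(0,s)}\in\Hs$. But $\Hs\subset H^\sigma_{loc}(0,V)$ by interpolation, and a step function is not in $H^{1/2}_{loc}$. This is a contradiction.
\end{proof}

We now let the domain vary and allow every $\sigma\in(0,1)$. In the rest of this section, $I$ is a profile such that
\begin{equation}\label{cvx}
I^{N/(N-1)}\text{ is concave and Lipschitz on }[0,V].
\end{equation}
One example is $I(s)=\underline s^{\,1-1/N}$. Another is the profile of a smooth bounded convex domain: by a theorem of Kuwert \cite{Ku}, \emph{the function $I_\Omega^{N/(N-1)}$ is concave for every such domain}.

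For a bounded Lipschitz domain of measure $V$, put
\[
\eps(\Omega)=\inf_{0<s<V}\frac{I_\Omega(s)}{I(s)}>0.
\]
In the first example $\eps(\Omega)=1/Q$. The domain satisfies \eqref{H} with the profile $\eps(\Omega)I$, whose operator is $\eps(\Omega)^2A$. If $u$ solves \eqref{P}, we therefore call $\hat u=\eps(\Omega)^{2\sigma}(u-\bar u)$ the \emph{normalized solution}. For a nonincreasing $g\in L^2(0,V)$ with zero mean, let
\[
\mathcal S(g)=\Big\{w\in\Hs:\ w\text{ nonincreasing},\ \bar w=0,\ \Phi_w(s)\le\int_0^sg\ \text{ for }0<s<V\Big\}.
\]
Theorem \ref{main} says that $\hat u\dn\in\mathcal S(f\dn)$. The converse is the following.

\begin{theorem}\label{converse}
Assume \eqref{cvx}, and let $g\in L^2(0,V)$ be nonincreasing with zero mean. Let $\mathcal U(g)$ be the set of all functions $\hat u\dn$, as $\Omega$ ranges over the bounded Lipschitz domains of measure $V$, $k$ over the nonnegative symmetric kernels, and $f$ over the data with $f\dn=g$. Then:
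\begin{enumerate}
\item[(i)] the closure of $\mathcal U(g)$ in $L^2$ is $\mathcal S(g)$;
\item[(ii)] for all $0<s<t<V$,
\[
\sup_{w\in\mathcal U(g)}\big(w(s)-w(t)\big)=\frac1{C_{s,t}}\int_0^Vg\,\psi_{s,t};
\]
\item[(iii)] the function $A^{-\sigma}g$ is a limit of elements of $\mathcal U(g)$ with $k=0$.
\end{enumerate}
Smooth convex domains and bounded kernels suffice in all three statements.
\end{theorem}

The domains are provided by the next lemma, which uses a standard thin domain limit.

\begin{lemma}\label{thin}
There are smooth convex domains $\Omega_j$ of measure $V$ and measure preserving maps $\pi_j:\Omega_j\to(0,V)$ with the following property. If $T_jw=w\circ\pi_j$ and $L_j$ is $\eps(\Omega_j)^{-2}$ times the Neumann Laplacian of $\Omega_j$, then
\[
\|L_j^{-\sigma}T_jg-T_jA^{-\sigma}g\|_{L^2(\Omega_j)}\to0\qquad\text{for every }g\in L^2(0,V)\text{ with zero mean.}
\]
\end{lemma}

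\begin{proof}
\emph{Step 1.} Let $X(s)=\int_{V/2}^sdr/I(r)$, which is bounded because $I(r)\ge c\,\underline r^{\,1-1/N}$ by \eqref{cvx}. Let $Y$ be the body of revolution about the $x_N$ axis whose section at height $X(s)$ has area $I(s)$. The volume below that section is $s$. The derivative of its radius with respect to $x_N$ is a positive constant times $(I^{N/(N-1)})'(s)$. Hence $Y$ is convex.

Choose smooth convex bodies of revolution $Y_n$, of volume $V$ and symmetric about $\{x_N=0\}$, that tend to $Y$ in the Hausdorff distance. Let $\pi(x)$ be the volume of $Y_n$ below the height $x_N$, and let $I_n(s)$ be the area of the section $\{\pi=s\}$. Then $I_n$ is symmetric, it is concave by the computation just made, and $I_n\to I$ locally uniformly in $(0,V)$.

The corresponding operators satisfy $(1+A_n)^{-1}\to(1+A)^{-1}$ strongly. Indeed, for bounded $g$ the functions $(1+A_n)^{-1}g$ are uniformly bounded, and by \eqref{ode} they are locally equi-Lipschitz. Each limit point has mean $\bar g$ and solves \eqref{ode} with $h=1$. That problem has only one solution, since $I^2D''=D$ and $D(0)=D(V)=0$ imply $D=0$.

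\emph{Step 2.} Fix $n$, and let $Y_{n,\eps}$ be the image of $Y_n$ under the volume preserving map $(x',x_N)\mapsto(\eps^{1/(N-1)}x',x_N/\eps)$. Pulled back to $Y_n$, the Dirichlet integral of $Y_{n,\eps}$ divided by $\eps^2$ is
\[
\int_{Y_n}\Big(|\partial_Nz|^2+\eps^{-2N/(N-1)}|\nabla'z|^2\Big).
\]
As $\eps\to0$, the solutions of the resolvent equation with datum $g\circ\pi$ are bounded in $H^1(Y_n)$. Their limit points depend only on $x_N$, and on such functions the form is that of $A_n$. Testing with such functions, we see that the solutions converge in $L^2$ to $((1+A_n)^{-1}g)\circ\pi$.

We also claim that
\begin{equation}\label{liminf}
\liminf_{\eps\to0}\eps^{-1}I_{Y_{n,\eps}}(s)\ge I_n(s),\qquad0<s<V.
\end{equation}
After pull-back, the perimeter divided by $\eps$ is $\int_{Y_n}|(\eps^{-N/(N-1)}D'\one_E,D_N\one_E)|$. By compactness and lower semicontinuity in $BV(Y_n)$, it suffices to consider a set $\pi^{-1}(E')$, where $E'\subset(0,V)$ has measure $s$ and is locally a finite union of intervals. Its perimeter is the sum of $I_n(r)$ over the boundary points $r$ of $E'$ in $(0,V)$.

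If one of these points has $\underline r\ge\underline s$, then $I_n(r)\ge I_n(s)$ and we are done. Otherwise $E'$ or its complement is contained in $(0,r_1)\cup(V-r_2,V)$, where $r_1,r_2<\underline s$ and $r_1$, $V-r_2$ are boundary points. Both $E'$ and its complement have measure at least $\underline s$, so $r_1+r_2\ge\underline s$. Concavity then gives $I_n(r_1)+I_n(r_2)\ge I_n(s)$. This proves \eqref{liminf}.

\emph{Step 3.} By a diagonal argument we choose $\Omega_j=Y_{j,\eps_j}$, with the maps $\pi_j$ induced by $\pi$, so that
\begin{equation}\label{inter}
\|(1+\eps_j^{-2}L)^{-1}T_jg-T_j(1+A)^{-1}g\|\to0\qquad\text{for all }g\in L^2(0,V),
\end{equation}
where $L$ is the Neumann Laplacian of $\Omega_j$, and so that $\liminf\eps_j^{-1}I_{\Omega_j}(s)\ge I(s)$ whenever $s/V$ is rational.

By \eqref{cvx}, for every $\delta>0$ the function $I^{N/(N-1)}$ has a piecewise affine interpolant, with nodes at such points, that is at least $(1-\delta)I^{N/(N-1)}$. Since $I_{\Omega_j}^{N/(N-1)}$ is concave, it follows that $\liminf\eps(\Omega_j)/\eps_j\ge1$. The middle section shows that $I_{\Omega_j}(V/2)\le\eps_jI_j(V/2)$. Hence $\eps(\Omega_j)/\eps_j\to1$.

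Relation \eqref{inter} extends to powers of the resolvents. By the Stone--Weierstrass theorem it extends to all continuous functions on $[0,\infty)$ that vanish at infinity. By Proposition \ref{heat}, $L_j\ge\lambda_0$ on functions with zero mean. We conclude by choosing a function equal to $\lambda^{-\sigma}$ for $\lambda\ge\lambda_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We may assume that $g\ne0$. Statement (iii) is Lemma \ref{thin} with $f=T_jg$.

(i) The set $\mathcal S(g)$ is convex. It is closed in $L^2$, by Fatou's lemma and the bound $\E(w,w)\le\int gw$ that follows from \eqref{flux}. It remains to approximate a given $w\in\mathcal S(g)$. Replacing $w$ by $(1-\delta)w+\delta A^{-\sigma}g$, we may assume by Lemma \ref{res} that $w$ is strictly decreasing.

Let $\Hs^0$ be the subspace of $\Hs$ of functions with zero mean, normed by $\E$. In its dual, consider the convex cone of the functionals $Kw$, where $K$ is defined as in \eqref{P} by a bounded symmetric kernel $k\ge0$ on $(0,V)^2$. Suppose that $\Psi\in\Hs^0$ satisfies $\langle Kw,\Psi\rangle\ge0$ for all these kernels. Then
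\[
(w(r)-w(r'))(\Psi(r)-\Psi(r'))\ge0\qquad\text{for almost all }r,r',
\]
so $\Psi$ is nonincreasing. By \eqref{flux} and the definition of $\mathcal S(g)$, we get $\langle g-A^\sigma w,\Psi\rangle\ge0$. By the Hahn--Banach theorem, $g-A^\sigma w$ therefore lies in the closure of the cone.

Given $\delta>0$, choose $k$ so that $g-A^\sigma w-Kw$ has dual norm less than $\delta$. Let $z\in\Hs^0$ solve $A^\sigma z+Kz=g$. Since $K$ is a nonnegative operator, $\E(z-w,z-w)\le\delta^2$.

Now let $K_j$ be the operator on $\Omega_j$ with kernel $k(\pi_j(x),\pi_j(y))$. These operators are uniformly bounded, and $K_jT_j=T_jK$. The normalized solution of \eqref{P} on $\Omega_j$, with datum $T_jg$ and kernel $\eps(\Omega_j)^{2\sigma}k(\pi_j(x),\pi_j(y))$, solves $(L_j^\sigma+K_j)\hat u_j=T_jg$. Put $z_j=L_j^{-\sigma}T_j(g-Kz)$. Lemma \ref{thin} gives $\|z_j-T_jz\|\to0$, and
\[
(L_j^\sigma+K_j)(z_j-\hat u_j)=K_j(z_j-T_jz).
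\]
Since $L_j^\sigma+K_j\ge\lambda_0^\sigma$ on functions with zero mean, $\|\hat u_j-T_jz\|\to0$. As rearrangement is a contraction,
\[
\limsup\|\hat u_j\dn-w\|\le\|z-w\|\le\lambda_0^{-\sigma/2}\delta.
\]

(ii) The upper bound is \eqref{pw}. For the lower bound, let $w_{s,t}$ minimize $\frac12\E(w,w)-\int gw$ over the closed convex cone of nonincreasing $w\in\Hs^0$ that are constant on $(0,s)$ and on $(t,V)$. For $\vartheta\in\mathcal T$ and small $\delta>0$, the functions $w_{s,t}-\delta\vartheta(w_{s,t})$ and $w_{s,t}+\delta\psi_{s,t}$ belong to this cone up to constants. Hence
\[
\E(w_{s,t},\vartheta(w_{s,t}))\le\int g\,\vartheta(w_{s,t}),\qquad\E(w_{s,t},\psi_{s,t})\ge\int g\,\psi_{s,t}.
\]
By Lemma \ref{plateau}, the first inequality gives $w_{s,t}\in\mathcal S(g)$. By the case of equality in \eqref{cap}, the second shows that the oscillation of $w_{s,t}$ is at least $C_{s,t}^{-1}\int g\psi_{s,t}$.

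Apply this with $s<s'<t'<t$. The function $w_{s',t'}$ is constant near $s$ and near $t$, so the approximations given by (i) converge at these two points. The supremum in (ii) is thus at least $C_{s',t'}^{-1}\int g\psi_{s',t'}$. Let $s'\to s$ and $t'\to t$, using Lemma \ref{pot}(iii).
\end{proof}

We close the section with three further facts about the unperturbed problem \eqref{P0}.

\begin{proposition}\label{pure}
Let $\sigma\in(0,1)$ and $I(s)=\underline s^{\,1-1/N}$, and allow only $k=0$.
\begin{enumerate}
\item[(i)] Let $g\in L^2(0,V/2)$ be nonnegative and nonincreasing, extended by zero. There are smooth convex domains and data with $f_1\dn\le g$ along which $\hat u_1\dn\to\G_{V/2}g$ in $L^2$. Thus the concentration estimate in Corollary \ref{MSnew} is sharp. It becomes false if $\mathcal M$ is replaced by $(-\gamma\Delta_D)^\sigma$.
\item[(ii)] For all $s<t$, the constant in $\hat u\dn(s)-\hat u\dn(t)\le\|f\|_{L^1}/(2C_{s,t})$ is best possible.
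\item[(iii)] Let $g\ne0$ be as in Theorem \ref{converse} and constant on $(0,s)$ and on $(t,V)$. Then $w_{s,t}\in\mathcal S(g)$ is not a limit of functions $\hat u\dn$ with $f\dn=g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $a<V/2$, let $z=(A^\sigma+M\one_{(a,V)})^{-1}g$. This function is nonnegative and nonincreasing, and $A^\sigma z\le g$. Apply Lemma \ref{thin} with the data $T_jA^\sigma z$, and then let $M\to\infty$. Along a diagonal sequence, $\hat u\dn$ converges to $\G_ag$ up to a constant. Since $\G_ag$ vanishes near $V/2$, the medians converge as well, and $\hat u_1\dn\to\G_ag$. Finally let $a\uparrow V/2$ and use Lemma \ref{pot}(iii).

For the last assertion take $g=1$ on $(0,V/2)$, and let $\gamma$ correspond to $Q=1$. Let $z=(-\gamma\Delta_D)^{-\sigma}1\ge0$, extended by zero to $(0,V)$. Then
\[
\int z=\tfrac12\E(z-\check z,z-\check z)=\E(z,z)+\int_0^\infty\langle e^{-\tau A}z,\check z\rangle\,d\varrho>\E(z,z),
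\]
because the integrand is nonnegative and tends to $V\bar z^{\,2}>0$ as $\tau\to\infty$. By the variational characterization of $\G_{V/2}$,
\[
\int\G_{V/2}g\ge2\int z-\E(z,z)>\int z.
\]
Hence, far enough along the sequence above, $\|u_1\|_{L^1}>\|(-\gamma\Delta_D)^{-\sigma}f_1^\#\|_{L^1(B)}$, where $\gamma$ is now the constant of the domain.

(ii) Let $s<s'<t'<t$, and let $z_M\to\psi_{s',t'}$ be the penalized functions in the proof of Lemma \ref{pot}(ii). As in Step 1 of Theorem \ref{iff}, $\frac12\|A^\sigma z_M\|_{L^1}\le C_{s',t'}$. Apply Lemma \ref{thin} with the data $T_jA^\sigma z_M$. Then let $M\to\infty$, and finally $s'\to s$ and $t'\to t$.

(iii) Write $w=w_{s,t}$. By minimality on the cone, $\E(w,w)=\int gw$ and $\Phi_w(r)\ge\int_0^rg$ for almost every $r\in(s,t)$. The latter is an equality because $w\in\mathcal S(g)$.

Suppose that $\hat u_j\dn\to w$, where $L_j^\sigma\hat u_j=f_j$, $f_j\dn=g$, and $L_j$ are the rescaled Neumann Laplacians of arbitrary domains. Put
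\[
a_j(\tau)=\langle\hat u_j-e^{-\tau L_j}\hat u_j,\hat u_j\rangle,\qquad a(\tau)=\langle w-e^{-\tau A}w,w\rangle.
\]
By \eqref{riesz}, $\liminf a_j\ge a$. On the other hand,
\[
\int a_j\,d\varrho=\int f_j\hat u_j\le\int g\,\hat u_j\dn\to\int gw=\int a\,d\varrho.
\]
Hence $a_j\to a$ in $L^1(\varrho)$, and pointwise by monotonicity. By the continuity theorem for Laplace transforms, the spectral measures of $\hat u_j$ converge weakly to that of $w$. Consequently $w\in\Dom(A^\sigma)$ and $\|A^\sigma w\|\le\liminf\|f_j\|=\|g\|$.

But $A^\sigma w$ coincides with $g$ on $(s,t)$, and it has the same averages as $g$ on the two plates, where $g$ is constant. So $A^\sigma w=g$. Then $w$ is strictly decreasing by Lemma \ref{res}, a contradiction.
\end{proof}

\section{Extensions to operators with variable zero order coefficient}\label{S6}

We return to an arbitrary profile and assume \eqref{H}. Let $c\in L^\infty(\Omega)$ be nonnegative and not identically zero, and let $f\in L^2(\Omega)$, with no condition on its mean. By the Lax--Milgram theorem, the equation
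\[
L^\sigma u+Ku+cu=f
\]
has a unique weak solution. Testing with $u^-$ shows that $u\ge0$ if $f\ge0$.

\begin{theorem}\label{zero}
Suppose that $c$ is constant or that $f\ge0$. Then
\[
\int_0^su\dn\le\int_0^s(A^\sigma+c\up)^{-1}f\dn,\qquad0<s\le V.
\]
For arbitrary $c$ and $f$, the same inequality holds with $u^\pm$ and $f^\pm$ in place of $u$ and $f$.
\end{theorem}

\begin{proof}
Put $F(s)=\int_0^s(f\dn-c\up u\dn)$. In both cases $F$ is concave wherever $u\dn$ is constant. Moreover $\int_{\{u>\ell\}}(f-cu)\le F(\mu_u(\ell))$; when $f\ge0$, this follows from \eqref{HL} applied to $c$ and $u\one_{\{u>\ell\}}$. Similarly $F(V)\ge\int_\Omega(f-cu)=0$. Testing the equation with $\vartheta(u)$ and using \eqref{PS} and Lemma \ref{plateau}, we get $\Phi_{u\dn}\le F$.

By Lemma \ref{pot}(i), the function $\Psi=(A^\sigma+c\up)^{-1}\one_{(0,s)}$ is nonnegative and nonincreasing. Hence
\[
\E(u\dn,\Psi)\le\int F\,|d\Psi|+F(V)\Psi(V-)=\int_0^V(f\dn-c\up u\dn)\Psi.
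\]
This means that
\begin{equation}\label{dual}
\int_0^su\dn\le\int_0^Vf\dn\Psi,
\end{equation}
which is the desired inequality. In the general case, $u^\pm$ is at most the solution with datum $f^\pm$.
\end{proof}

\section{Symmetrization for fractional parabolic equations}\label{S7}

Assume \eqref{H}, let $k$ be bounded and put $\mathcal L=L^\sigma+K$.

\begin{theorem}
Let $u_0\in L^2(\Omega)$ and $f\in L^2(\Omega\times(0,T))$. Let $u$ and $v$ be the mild solutions of
\[
u_t+\mathcal Lu=f,\quad u(0)=u_0,\qquad\qquad v_t+A^\sigma v=f(\cdot,t)\dn,\quad v(0)=u_0\dn.
\]
Then $u(\cdot,t)\preceq v(\cdot,t)$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
By \eqref{dual} with $c=1/h$ and by \eqref{hardy}, the relation $p\preceq q$ implies $(1+h\mathcal L)^{-1}p\preceq(1+hA^\sigma)^{-1}q$; both resolvents preserve the mean. Iterating along the implicit time discretization and passing to the limit, we get $e^{-t\mathcal L}p\preceq e^{-tA^\sigma}p\dn$. The relation $\preceq$ is preserved under sums and integrals, by \eqref{HL}. The result now follows from Duhamel's formula.
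\end{proof}

Taking odd parts as in Section \ref{S4} gives the parabolic comparison of \cite{V}.

\section{Comments, extensions and open problems}

\noindent-- The results of Sections \ref{S4}, \ref{S6} and \ref{S7} hold with the same proofs when $L=-\operatorname{div}(a\nabla)$, with a bounded symmetric matrix $a\ge\mathrm{Id}$ and the natural boundary condition. The matrix enters only in the proof of Proposition \ref{heat}, where one equality becomes an inequality in the right direction.

\smallskip
\noindent-- By Proposition \ref{pure}(iii), the kernel cannot be dropped from Theorem \ref{converse}(i). We do not know the exact supremum of $\hat u\dn(s)-\hat u\dn(t)$ for a prescribed $f\dn$ when only $k=0$ is allowed.

\smallskip
\noindent-- The extremal domains of Theorem \ref{converse} become thin, so $Q\to\infty$ along them. On a fixed domain we have proved optimality of the profile only for $\sigma\ge1/2$. The best profile for a fixed domain and $\sigma<1/2$ remains to be found.

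\smallskip
\noindent-- When $c$ is not constant and $f$ changes sign, Theorem \ref{zero} does not use the cancellation between $f^+$ and $f^-$. An optimal estimate in that case is open, as is the treatment of first order terms proposed in \cite{V}.

\noindent\textit{Mathematics Subject Classification.} 35B45, 35R11, 35J25, 49Q20.

\noindent\textit{Keywords and phrases.} Symmetrization, fractional Laplacian, Neumann problems, isoperimetric profile, capacity, sharp estimates.

\end{document}
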